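\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the classification of odd generalized Einstein metrics in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
Cort\'es and David classified the left-invariant generalized Einstein metrics, with arbitrary left-invariant divergence, on Courant algebroids $E_{H,F}$ of type $B_3$ over $3$-dimensional Lie groups. We give a short proof which uses no normal forms of metric Lie algebras. The Lie bracket and the form $H$ are combined into one endomorphism $T$, and the Einstein condition becomes three equations, valid in every signature and for every Lie algebra. Their solutions with $F\neq0$ form seven explicit families. We recover the existence and non-existence theorems of Cort\'es and David, with one correction: the Lie algebra $\mathfrak e(2)$ does carry solutions, all of which have non-zero divergence.

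\section{Introduction}

Generalized geometry, initiated by Hitchin \cite{hitchin}, replaces the tangent bundle of a manifold by a Courant algebroid. A generalized metric and a divergence operator determine a Ricci tensor \cite{mario}, and the metric is called generalized Einstein if this tensor vanishes. For left-invariant data on a Lie group this is a system of polynomial equations. In dimension three it was solved by Cort\'es and Krusche \cite{ck} for exact Courant algebroids, and by Cort\'es and David \cite{cd} for Rubio's Courant algebroids $E_{H,F}$ of type $B_3$ \cite{rubio}. Exact Courant algebroids over groups of higher dimension are studied in \cite{cfg}.

The proof in \cite{cd} begins by putting the metric Lie algebra into one of six types of normal form. For each type, $24$ scalar equations are then solved through nested case distinctions. We organize the problem instead around two vectors: the vector $f$ dual to $F$, and a vector $\theta$ which measures part of the divergence. This leaves four cases, according to whether $f$ is null and whether $\theta$ is proportional to $f$, and each is settled by a short matrix computation. The Lie algebra is identified only at the end. As in \cite{cd}, metrics are taken in the standard form $E_-=\{X-g(X)\mid X\in TG\}$ and we assume $F\ne0$, since $F=0$ is the problem of \cite{ck}.

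In Section \ref{sec-ricci} we compute the Ricci tensors from their definition. The bracket formula used there is due to \v Severa and Valach \cite{sv}. Its left-invariant form appears in \cite{ck}, and its relation to the connections with skew torsion is well known, see \cite{sv,cfg}. Proposition \ref{ricci} is an index-free version of the corresponding formulas of \cite{cd}.

In Section \ref{sec-three} we pass to dimension three. We describe the Lie bracket by an endomorphism, following Milnor \cite{milnor} and \cite{ck}. The splitting of this endomorphism into a symmetric part and a vector is the Sch\"ucking--Behr description of the Bianchi types, see \cite{em}. The main simplification is Proposition \ref{system}, which writes the whole Einstein condition in terms of one endomorphism $T$.

In Section \ref{sec-class} we find all solutions (Theorem \ref{list}). In Section \ref{sec-lie} we read off their Lie algebras and obtain the following two statements.

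\begin{thm}\label{unimod}
Let $G$ be a $3$-dimensional unimodular Lie group with Lie algebra $\g$.

i) If $\g$ is $\mathfrak{so}(3)$, $\mathfrak{so}(2,1)$, $\mathfrak e(1,1)$ or $\mathfrak{heis}$, then $G$ carries odd generalized Einstein metrics both with $\delta=0$ and with $\delta\neq0$.

ii) If $\g$ is abelian, then $G$ carries no odd generalized Einstein metric.

iii) If $\g=\mathfrak e(2)$, then $G$ carries odd generalized Einstein metrics, and each of them has $\delta\ne0$.
\end{thm}

Parts i) and ii) are as in \cite[Theorem 1]{cd}. That theorem also asserts that $\mathfrak e(2)$ carries no solution at all. This assertion is false, and iii) replaces it. Remark \ref{example} gives an explicit counterexample and locates the oversight.

A non-unimodular $3$-dimensional Lie algebra has the form $\R\ltimes_M\R^2$ with $\tr M\ne0$, where $M$ is determined up to conjugation and scaling \cite{milnor}. As in \cite{cd}, it is denoted by $\tau_2(\R)\oplus\R$ if $M=\diag(1,0)$, by $\tau_3(\R)$ if $M$ is a Jordan block, by $\tau_{3,\lambda}(\R)$ if $M=\diag(1,\lambda)$ with $-1<\lambda\le1$, $\lambda\ne0$, and by $\tau'_{3,\lambda}(\R)$ if $M$ has eigenvalues $\lambda\pm i$ with $\lambda\neq 0$. The next statement is \cite[Theorem 2]{cd}.

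\begin{thm}\label{nonunimod}
Let $G$ be a $3$-dimensional non-unimodular Lie group with Lie algebra $\g$ and unimodular kernel $\mathfrak u$.

i) The group $G$ carries odd generalized Einstein metrics for which $\mathfrak u$ is $g$-degenerate. For $\tau_2(\R)\oplus\R$, $\tau_3(\R)$ and $\tau_{3,\lambda}(\R)$, both $\delta=0$ and $\delta\ne0$ occur among them. For $\tau'_{3,\lambda}(\R)$ one always has $\delta\ne0$.

ii) Solutions for which $\mathfrak u$ is non-degenerate exist exactly when $\g$ is $\tau_2(\R)\oplus\R$, $\tau_{3,\frac12}(\R)$ or $\tau_{3,-\frac12}(\R)$. Each of them has $\delta\neq0$.
\end{thm}

\section{Odd generalized metrics and their curvature}\label{sec-ricci}

\subsection{Definitions and conventions}

Let $G$ be a Lie group with Lie algebra $\g$. Let $H\in\Lambda^3\g^*$ and $F\in\Lambda^2\g^*$ satisfy $dF=0$ and $dH+F\wedge F=0$. The Courant algebroid $E=E_{H,F}$ is the bundle $TG\oplus T^*G\oplus\R$, with anchor $\pi$ the projection to $TG$. For $u=X+\xi+\lambda$ and $v=Y+\eta+\mu$, its scalar product is $\langle u,v\rangle=\frac12(\xi(Y)+\eta(X))+\lambda\mu$ and its bracket is
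\begin{align*}
[u,v]={}&\mathcal L_X(Y+\eta)-i_Yd\xi+2\mu\, d\lambda+i_Xi_YH-2\mu\, i_XF+2\lambda\, i_YF\\
&+X(\mu)-Y(\lambda)+F(X,Y).
\end{align*}
If $u$, $v$ and $w=Z+\zeta+\nu$ are left-invariant, then
\begin{equation}\label{B}
\begin{split}
\langle[u,v],w\rangle={}&\tfrac12\big(\xi([Y,Z])+\eta([Z,X])+\zeta([X,Y])-H(X,Y,Z)\big)\\
&+\lambda F(Y,Z)+\mu F(Z,X)+\nu F(X,Y).
\end{split}
\end{equation}
In particular, the bracket of left-invariant sections is skew.

Let $g$ be a left-invariant pseudo-Riemannian metric. For $x\in\g$ put $x^\pm=x\pm g(x)$, and let $e_0$ be the section $1$. The $x^-$ span a subbundle $E_-$. Its orthogonal complement $E_+$ is spanned by $e_0$ and the $x^+$, and $\langle x^\pm,y^\pm\rangle=\pm g(x,y)$. Subscripts $\pm$ denote the projections to $E_\pm$. We call $E_-$ an \emph{odd generalized metric}. Any left-invariant generalized metric is brought to this standard form by an isomorphism of Courant algebroids which changes $H$ and $F$ by left-invariant forms \cite[Section 2.1]{bn}. The assumption $F\ne0$ always refers to the standard form.

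A \emph{Levi-Civita generalized connection} is a linear map $D:\Gamma(E)\to\Gamma(E^*\otimes E)$ which obeys the Leibniz rule along $\pi$, preserves $\langle\cdot,\cdot\rangle$ and $E_\pm$, and satisfies
\begin{equation}\label{torsion}
\langle D_uv-D_vu-[u,v],w\rangle+\langle v,D_wu\rangle=0.
\end{equation}
Its divergence is $\delta(v)=\tr Dv$. Every divergence operator arises in this way when $\dim G\geq2$ \cite{mario}. We consider left-invariant $\delta$, that is, linear forms on $\g\oplus\g^*\oplus\R$, and write $\delta_0=\delta(e_0)$. For $u\in\Gamma(E_\mp)$ and $v\in\Gamma(E_\pm)$ one sets
\[
\Ric^\pm(u,v)=\tr_{E_\pm}\big(w\mapsto D_wD_uv-D_uD_wv-D_{[w,u]}v\big).
\]
These are tensors, and they depend on $D$ only through $\delta$ \cite{mario}.

\begin{defn}
The metric $E_-$ is \emph{odd generalized Einstein with divergence $\delta$} if $\Ric^+=0$ and $\Ric^-=0$.
\end{defn}

\subsection{The Ricci tensors}

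Let $\nabla$ be the Levi-Civita connection of $g$. Define $\nabla^\pm$ and $\Phi\in\mathrm{End}\,\g$ by
\[
g(\nabla^\pm_xy,z)=g(\nabla_xy,z)\pm\tfrac12H(x,y,z),\qquad g(\Phi x,y)=F(x,y).
\]
We write $\nabla^\pm x$ for the endomorphism $z\mapsto\nabla^\pm_zx$ of $\g$.

\begin{prop}\label{ricci}
Let $Q(x,y)=\tr(\nabla^+x\circ\nabla^-y)+g(\Phi x,\Phi y)$. For $x,y\in\g$,
\begin{align*}
\Ric^+(x^-,y^+)&=\delta((\nabla^-_xy)^+)+\delta_0F(x,y)-Q(x,y),\\
\Ric^-(y^+,x^-)&=\delta((\nabla^+_yx)^-)-Q(x,y),\\
\Ric^+(x^-,e_0)&=\tr(\nabla^+x\circ\Phi)-\delta((\Phi x)^+),\\
\Ric^-(e_0,x^-)&=\tr(\nabla^+x\circ\Phi)-\delta((\Phi x)^-).
\end{align*}
\end{prop}

\begin{proof}
Let $u\in\Gamma(E_\mp)$ and $v,w\in\Gamma(E_\pm)$ be left-invariant. Relation (\ref{torsion}) gives $D_uv=[u,v]_\pm$, so $[w,u]=[w,u]_\mp-D_uw$. The endomorphism in the definition of $\Ric^\pm$ is therefore
\[
w\mapsto D_w[u,v]_\pm-(D_u(Dv))w-[[w,u]_\mp,v]_\pm .
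\]
The middle term has trace $\pi(u)(\delta(v))=0$. We obtain the formula of \cite{sv},
\begin{equation}\label{SV}
\Ric^\pm(u,v)=\delta([u,v]_\pm)-\tr_{E_\pm}\big(w\mapsto[[w,u]_\mp,v]_\pm\big).
\end{equation}
By (\ref{B}) and the Koszul formula,
\begin{gather*}
[x^-,y^+]_+=(\nabla^-_xy)^++F(x,y)e_0,\qquad [y^+,x^-]_-=(\nabla^+_yx)^-,\\
[e_0,x^-]=(\Phi x)^+-(\Phi x)^-.
\end{gather*}
Since the trace is cyclic, $\Ric^+(x^-,v)$ and $\Ric^-(v,x^-)$ contain the same trace term, namely the trace of $z^-\mapsto[[z^-,v]_+,x^-]_-$. For $v=y^+$ this map is $z\mapsto\nabla^+x(\nabla^-_zy)-F(z,y)\Phi x$, whose trace is $Q(x,y)$. For $v=e_0$ it is $-\nabla^+x\circ\Phi$. Substitution in (\ref{SV}) gives the four formulas.
\end{proof}

\section{The equations in dimension three}\label{sec-three}

\subsection{Encoding the data}

From now on $\dim\g=3$ and $F\neq0$. Let $\epsilon$ be the sign of $\det g$ and put
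\[
x\cdot y=\epsilon\, g(x,y),\qquad |x|^2=x\cdot x .
\]
This product has signature $(+,+,+)$ or $(+,-,-)$. A vector $x\ne0$ is \emph{null} if $|x|^2=0$. Adjoints $M^*$ and orthogonal complements refer to this product. We identify scalars with multiples of the identity and write $(x\otimes y)z=(y\cdot z)x$.

Fix a metric volume form and define $J_xy=x\times y$ by $(x\times y)\cdot z=\vol(x,y,z)$. In both signatures, for all $M\in\mathrm{End}\,\g$,
\begin{align}
J_xJ_y&=y\otimes x-x\cdot y,\label{I1}\\
J_xM+M^*J_x&=J_{(\tr M-M)x},\label{I2}\\
\tr(J_xMJ_y)&=x\cdot(M^*-\tr M)y.\label{I3}
\end{align}
Here (\ref{I1}) is the usual double cross product formula, (\ref{I2}) says that $M$ acts on $\vol$ by its trace, and (\ref{I3}) follows from (\ref{I1}).

Define $L\in\mathrm{End}\,\g$, $h\in\R$ and $f\in\g\setminus\{0\}$ by
\[
[x,y]=L(x\times y),\qquad H=\epsilon h\vol,\qquad F=\vol(f,\cdot,\cdot).
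\]
Our unknown is
\[
T=L^*+h .
\]
We put $t=\tr T$ and define $a\in\g$ by
\[
T^*-T=L-L^*=2J_a .
\]
Then $\tr\ad_x=\tr(LJ_x)=-2a\cdot x$. Thus $\g$ is unimodular if and only if $a=0$, and otherwise $\mathfrak u=a^\perp$.

\begin{lem}
The Jacobi identity and the condition $dF=0$ are equivalent to
\begin{equation}\label{E0}
Ta=ha,\qquad a\cdot f=0.
\end{equation}
\end{lem}

\begin{proof}
Let $(v_i)$ be a basis of volume $1$. Its dual basis is $v^3=v_1\times v_2$ and so on cyclically. The vector $j=\sum_{\rm cyc}[v_1,v_2]\times v_3=\sum_iLv^i\times v_i$ satisfies $j\cdot x=\tr(J_xL)$, so $j=-2a$. The Jacobi identity reads $Lj=0$, and $dF=0$ reads $f\cdot j=0$. Finally $La=L^*a=(T-h)a$.
\end{proof}

The condition $dH+F\wedge F=0$ is automatic. Hence any $T$, $h$ and $f$ satisfying (\ref{E0}), together with either sign $\epsilon$, define a metric Lie algebra and a Courant algebroid $E_{H,F}$.

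The connection $\nabla^+$ is metric, so $\nabla^+_xy=Ax\times y$ for an endomorphism $A$. Its torsion is $h\,x\times y$, so $Ax\times y+x\times Ay=T^*(x\times y)$. By (\ref{I2}) this means $\tr A-A=T$. Consequently
\begin{equation}\label{conn}
A=\tfrac t2-T,\qquad \nabla^+x=-J_xA,\qquad \nabla^-x=-J_x(A-h),\qquad \Phi=\epsilon J_f .
\end{equation}

\subsection{The generalized Einstein equation in terms of $T$}

We describe the divergence by $\delta_0$ and three vectors $p,q,\theta$:
\[
\delta(x^+)=p\cdot x,\qquad \delta(x^-)=q\cdot x,\qquad q=\theta+2a .
\]
Put $c=\frac12t^2-\tr(TT^*)$ and
\[
\cE=T(T+T^*-t)-hT^*+c+\epsilon\,(f\otimes f-|f|^2)+J_\theta A .
\]

\begin{prop}\label{system}
Assume (\ref{E0}). The metric $E_-$ is odd generalized Einstein with divergence $\delta$ if and only if $p=q+\kappa f$ for some $\kappa\in\R$ and
\begin{align}
Tf&=\theta\times f,\label{E1}\\
\cE&=0,\label{E2}\\
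\kappa J_f(A-h)&=J_{h\theta-\delta_0f}.\label{E3}
\end{align}
Moreover $\cE-\cE^*=J_{T\theta}$ holds identically, and every solution satisfies
\begin{equation}\label{E4}
T\theta=0,\qquad h\,\theta\times f=0.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{conn}) and (\ref{I3}), $\tr(\nabla^+x\circ J_f)=x\cdot T^*f$. The last two expressions in Proposition \ref{ricci} therefore vanish if and only if $T^*f=p\times f=q\times f$. This says that $p-q\in\R f$ and that (\ref{E1}) holds.

Next, (\ref{I2}) gives $J_yA=J_{Ty}-A^*J_y$. Using (\ref{I3}) we get
\begin{align*}
-\tr(J_xAJ_y(A-h))&=x\cdot\big(T^*T+AA^*-\tr(AA^*)-hT^*\big)y\\
&=x\cdot\big(T^*T+TT^*-\tfrac t2(T+T^*)+c-hT^*\big)y.
\end{align*}
We also have $-g(\Phi x,\Phi y)=\epsilon\,x\cdot J_f^2y$ and $\delta((\nabla^+_yx)^-)=x\cdot J_qAy$, where
\[
J_qA=J_\theta A+\tfrac t2(T^*-T)-T^*T+T^2 .
\]
Adding the three terms gives $\Ric^-(y^+,x^-)=x\cdot\cE y$.

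By (\ref{I2}) and (\ref{E0}), $(T^*)^2-T^2=2(T^*J_a+J_aT)=(t-h)(T^*-T)$. Hence
\[
\cE-\cE^*=J_\theta A+A^*J_\theta=J_{T\theta},
\]
and (\ref{E2}) implies $T\theta=0$.

Finally,
\[
\Ric^+(x^-,y^+)-\Ric^-(y^+,x^-)=y\cdot\big(J_p(A-h)+A^*J_q+\delta_0J_f\big)x .
\]
For $p=q+\kappa f$, the operator in brackets is $\kappa J_f(A-h)+J_{(T-h)q+\delta_0f}$ by (\ref{I2}). When $T\theta=0$ we have $(T-h)q=-h\theta$, so its vanishing is (\ref{E3}). Applying the adjoint of (\ref{E3}) to $f$ gives $h\,\theta\times f=0$.
\end{proof}

\section{The classification}\label{sec-class}

\subsection{The list of solutions}

If $f$ is non-null, let $\Pi$ be the orthogonal projection onto $f^\perp$. If $f$ is null, an \emph{adapted frame} is a basis $(f,m,n)$ with $f\cdot n=1$, $|m|^2=-1$, all other products zero, and $m\times f=f$. Every line in $f^\perp$ other than $\R f$ contains the vector $m$ of some adapted frame. In terms of the matrix units $E_{ij}$ of such a frame,
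\begin{gather*}
J_f=-E_{12}-E_{23},\qquad J_m=\diag(1,0,-1),\qquad f\otimes f=E_{13},\\
E_{11}^*=E_{33},\qquad E_{22}^*=E_{22},\qquad E_{12}^*=-E_{23},\qquad E_{13}^*=E_{13}.
\end{gather*}

\begin{thm}\label{list}
The odd generalized Einstein metrics with $F\ne0$ on $3$-dimensional Lie groups are exactly those for which $(T,h,f,\theta)$ belongs to one of the following families and the divergence satisfies (\ref{div}) below.

\medskip\noindent
The vector $f$ is non-null and:
\begin{enumerate}
\item[1)] $T=k\Pi+\frac{2}{|f|^2}f\otimes(a\times f)$, where $a\in f^\perp$, $(k-h)a=0$ and $\epsilon|f|^2=-hk-4|a|^2$. The vector $\theta\in\R f$ is arbitrary.
\item[2)] $T=k\Pi+z\,\ell\otimes\ell+\frac{2}{|f|^2}f\otimes(a\times f)$, where $\ell\in f^\perp$ is null, $z\ne0$, $a\in\R\ell$, $(k-h)a=0$ and $\epsilon|f|^2=-hk$. The vector $\theta$ is the unique multiple of $f$ with $\theta\times\ell=(2k-h)\ell$.
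\item[3)] $h=0$, $\theta\perp f$, $|\theta|^2=-t^2$, $\epsilon|f|^2=\frac34t^2$ with $t\neq0$, and
\[
T\theta=0,\qquad Tf=\theta\times f,\qquad T(\theta\times f)=\tfrac12t^2f+t\,\theta\times f.
\]
\end{enumerate}
The vector $f$ is null and, in some adapted frame:
\begin{enumerate}
\item[4)] $h=0$, $T=\diag(\mu,0,\mu)-\frac\epsilon\mu E_{13}$ and $\theta=\mu m$, with $\mu\ne0$.
\item[5)] $h\ne0$, $T=\diag(0,h,\mu)+\frac{\epsilon}{2h}E_{13}$, and either a) $\mu=h$ and $\theta\in\R f$, or b) $\mu=-h$ and $\theta=0$.
\item[6)] $h\ne0$, $T=\frac\epsilon hE_{13}$ and $\theta\in\R f$.
\item[7)] $h=0$, $T=b_1E_{12}+b_2E_{23}+rE_{13}$ and $\theta=sf$, with $b_1^2-b_1b_2-sb_2=\epsilon$.
\end{enumerate}
The divergence is given by
\begin{equation}\label{div}
q=\theta+2a,\qquad p=q+\kappa f,\qquad \delta_0f=h(\theta+\kappa f).
\end{equation}
Here $\kappa$ is arbitrary in 1), 5a), 6), and in 7) when $b_2=0$. In all other cases $\kappa=0$.
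\end{thm}

In the next two subsections we solve (\ref{E0}), (\ref{E1}), (\ref{E2}) and (\ref{E4}), and obtain the seven families. In each case $\cE$ is computed in full, so the conditions found are sufficient as well as necessary. Equation (\ref{E3}) is solved last.

\subsection{The case $\theta\times f=0$}

Here $\theta=sf$. Equation (\ref{E1}) says $Tf=0$, and then (\ref{E4}) holds and $\cE$ is symmetric. Note that $T^*f=2a\times f$.

\begin{lem}
If $f$ is non-null, the solutions are the families 1) and 2).
\end{lem}

\begin{proof}
Let $W=f^\perp$ and $w=a\times f$. Since $a\in W$, we have $\vol(a,x,y)=0$ for $x,y\in W$, so $\Pi T$ is symmetric. Thus
\[
T=k\Pi+Z+\tfrac2{|f|^2}f\otimes w,\qquad t=2k,
\]
where $Z$ is symmetric and trace-free and $Zf=0$. Conversely, any such $T$ with $a\in W$ satisfies $T^*-T=2J_a$, by (\ref{I1}). From $|w|^2=|a|^2|f|^2$ we get $c=-\tr Z^2-4|a|^2$, and hence
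\[
\cE f=2(T-h)w+cf=2(k-h+Z)w-(\tr Z^2)f .
\]
So $\tr Z^2=0$ is necessary. As $\dim W=2$, this means $Z^2=0$. Either $Z=0$, or $Z=z\,\ell\otimes\ell$ with $\ell\in W$ null and $z\ne0$.

The equation $Ta=ha$ reads $(k-h+Z)a=0$. Since $Z$ is nilpotent, it is equivalent to $(k-h)a=0$ and $Za=0$. By (\ref{I2}), $Z$ anticommutes with $J_f$. It follows that $(k-h+Z)w=0$, so $\cE f=0$.

The symmetric operator $\cE$ now preserves $W$ and can be computed modulo $f$. On $W$, both $T$ and $T^*$ are congruent to $k+Z$, and $A$ is congruent to $-Z$. Therefore
\[
\cE|_W=(2k-h)Z-J_\theta Z-\big(hk+4|a|^2+\epsilon|f|^2\big).
\]
The first two terms are trace-free. Thus $\cE=0$ if and only if
\[
\epsilon|f|^2=-hk-4|a|^2,\qquad J_\theta Z=(2k-h)Z .
\]
For $Z=0$ this is 1). For $Z\ne0$ it is 2), because $Za=0$ means $a\in\R\ell$, and $f\times\ell$ is a non-zero multiple of $\ell$.
\end{proof}

\begin{lem}
If $f$ is null, the solutions are the families 5), 6) and 7).
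\end{lem}

\begin{proof}
Since $a\in f^\perp$, we have $T^*f\in\R f$. So $T$ preserves $f^\perp$, and in an adapted frame
\[
T=\diag(0,\nu,\mu)+b_1E_{12}+b_2E_{23}+rE_{13},\qquad 2a=\mu m+(b_1+b_2)f .
\]
The equation $Ta=ha$ becomes
\begin{equation}\label{jac}
\mu\nu=\mu h,\qquad \mu b_1=h(b_1+b_2).
\end{equation}
The $(1,1)$-entry of $\cE$ is $c-h\mu$, and $c=\mu\nu+\frac12(\mu^2-\nu^2)$. Hence $\mu^2=\nu^2$.

Suppose that $\mu\ne0$. Then $\nu=h$ and $\mu=\pm h$. Choose the frame with $m\in\R a$. Then $b_1+b_2=0$, and (\ref{jac}) gives $b_1=b_2=0$. Now $c=h\mu$ and $T+T^*-t=\diag(-h,h-\mu,-h)+2rE_{13}$, so
\[
\cE=\tfrac s2(h-\mu)(E_{12}-E_{23})+(\epsilon-2hr)E_{13}.
\]
This gives 5).

Suppose that $\mu=0$. Then $\nu=t=c=0$ and
\[
\cE=hb_2E_{12}+hb_1E_{23}+(\epsilon-hr-b_1^2+b_1b_2+sb_2)E_{13}.
\]
This gives 6) if $h\ne0$ and 7) if $h=0$. In both cases (\ref{jac}) holds.
\end{proof}

\subsection{The case $\theta\times f\ne0$}

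\begin{lem}
The solutions with $\theta\times f\ne0$ are the families 3) and 4).
\end{lem}

\begin{proof}
Put $w=\theta\times f$. By (\ref{E0}), (\ref{E1}) and (\ref{E4}) we have $h=0$, $Ta=T\theta=0$ and $Tf=w$. Then
\[
0=f\cdot T\theta=(w+2a\times f)\cdot\theta=2\vol(a,f,\theta),
\]
so $a$ lies in the span of $\theta$ and $f$. As $Ta=0$, we conclude that $a=\alpha\theta$ for some $\alpha$. Hence $T^*\theta=0$ and $T^*f=\beta w$, where $\beta=1+2\alpha$. Now $\cE\theta=(c-\epsilon|f|^2)\theta+\epsilon(f\cdot\theta)f$, which forces
\begin{equation}\label{c}
\theta\perp f,\qquad c=\epsilon|f|^2 .
\end{equation}
Under these conditions $\cE=T(T+T^*-t)+\epsilon f\otimes f+J_\theta A$.

The vector $\theta$ is non-null. Otherwise $w\in\R\theta$, and $f$ is non-null because orthogonal null vectors are proportional. We would then have $f\cdot\cE f=\epsilon(f\cdot f)^2\ne0$. So $\g=\R\theta\oplus\theta^\perp$, and $T$, $T^*$ and $\cE$ annihilate $\theta$ and preserve $\theta^\perp$.

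Suppose that $f$ is non-null, and put $\nu=|\theta|^2$. Then $(f,w)$ is an orthogonal basis of $\theta^\perp$ with $|w|^2=\nu|f|^2$, and $Tw\cdot f=\beta|w|^2$. In this basis
\[
T=\begin{pmatrix}0&\beta\nu\\1&t\end{pmatrix},\qquad
T^*=\begin{pmatrix}0&\nu\\ \beta&t\end{pmatrix},\qquad
J_\theta=\begin{pmatrix}0&-\nu\\1&0\end{pmatrix},
\]
and therefore
\[
\cE=\begin{pmatrix}(1+\beta+\beta^2)\nu+\epsilon|f|^2&(\beta+\frac12)\nu t\\[2pt] (\beta+\frac12)t&\nu+t^2\end{pmatrix}.
\]
This vanishes if and only if $\nu=-t^2$ (so that $t\ne0$), $\beta=-\frac12$ and $\epsilon|f|^2=\frac34t^2$. For these values $c=\frac34t^2$, so (\ref{c}) holds. We obtain 3), with $a=-\frac34\theta$.

Suppose that $f$ is null. Choose an adapted frame with $\theta=\mu m$, $\mu\neq0$. Then $Tf=\mu f$, so $T=\diag(\mu,0,\nu)+rE_{13}$ for some $\nu$ and $r$. We have $c=\frac12(\mu-\nu)^2$, so (\ref{c}) means $\nu=\mu$. Then $a=0$ and $\cE=(\mu r+\epsilon)E_{13}$, which gives 4).
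\end{proof}

\subsection{The divergence}

It remains to solve (\ref{E3}). By (\ref{E4}) we can write $h\theta-\delta_0f=\gamma f$. Equation (\ref{E3}) then says that $\kappa(A-h)-\gamma$ takes values in $\ker J_f=\R f$.

If $\kappa=0$, this means $\gamma=0$, which is (\ref{div}). If $\kappa\ne0$, then $T-k$ must take values in $\R f$ for some scalar $k$. In the list this happens exactly in 1), 5a), 6), and in 7) with $b_2=0$. In these cases $Tf=0$, so $t=2k$ and $A=k-T$ takes values in $\R f$. The equation becomes $\gamma=-\kappa h$, which is again (\ref{div}). This completes the proof of Theorem \ref{list}.\qed

\section{The underlying Lie algebras}\label{sec-lie}

Recall that a trace-free $M$ gives $\R\ltimes_M\R^2=\mathfrak e(2)$ if $\det M>0$, and $\mathfrak e(1,1)$ if $\det M<0$.

\begin{prop}\label{table}
The vector $a$ and the Lie algebra $\g$ of each family are as follows.
\[
\renewcommand{\arraystretch}{1.35}
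\begin{array}{l|c|l}
\mbox{family}&a&\g\\ \hline
1),\ k\ne h&0&\mathfrak{so}(3)\mbox{ or }\mathfrak{so}(2,1)\\
1),\ k=h&a\in f^\perp&\mathfrak{heis}\mbox{ if }a=0,\quad \tau_2(\R)\oplus\R\mbox{ if }a\ne0\\
2),\ k\ne h&0&\mathfrak{so}(2,1)\\
2),\ k=h&\alpha\ell&\R\ltimes_M\R^2,\quad M=\left(\begin{smallmatrix}-2\alpha&hz\\-1&0\end{smallmatrix}\right),\quad hz\ne0\\
3)&-\frac34\theta&\tau_{3,\frac12}(\R)\\
4)&0&\mathfrak e(1,1)\\
5a)&\frac h2m&\tau_2(\R)\oplus\R\\
5b)&-\frac h2m&\tau_{3,-\frac12}(\R)\\
6)&0&\mathfrak{so}(2,1)\\
7)&\frac12(b_1+b_2)f&\R\ltimes_M\R^2,\quad M=\left(\begin{smallmatrix}-b_2&r\\0&-b_1\end{smallmatrix}\right),\quad (b_1,b_2)\ne0
\end{array}
\]
\end{prop}

\begin{proof}
We use $L=T^*-h$ and $\ad_x=LJ_x$. If $L$ is invertible, then $\g$ is simple and $a=0$. In that case $LJ_xL=(\det L)J_{L^{-1}x}$, so the Killing form is $-2(\det L)\,L^{-1}x\cdot y$. Thus $\g=\mathfrak{so}(3)$ if the form $x\cdot Lx$ is definite, and $\g=\mathfrak{so}(2,1)$ otherwise. In 6), $L$ is invertible and $f\cdot Lf=0$.

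In 1) and 2), with $z=0$ in 1), we have
\[
Lf=-hf+2a\times f,\qquad L|_{f^\perp}=k-h+z\,\ell\otimes\ell .
\]
If $k\ne h$, then $a=0$ and $h\neq0$, so $L$ is invertible. In 2) we also have $\ell\cdot L\ell=0$. If $k=h$ and $z=0$, then $\dim[\g,\g]=\operatorname{rank}L=1$. Such an algebra is $\mathfrak{heis}$ if it is unimodular, and $\tau_2(\R)\oplus\R$ otherwise.

Consider 2) with $k=h$. Since $f^\perp$ is indefinite, $|f|^2<0$. So $\epsilon=1$ and $|f|^2=-h^2$, and $\theta\times\ell=h\ell$ gives $\theta=\pm f$. Let $\ell'\in f^\perp$ be null with $\ell\cdot\ell'=1$. Then $\ell'\times\theta=h\ell'$ and $\ell'\times\ell=\theta/h$, whence
\[
[\ell,\theta]=0,\qquad[\ell',\ell]=-2\alpha\ell-\theta,\qquad[\ell',\theta]=hz\,\ell .
\]

In the remaining families there is a vector $\xi\ne0$ with $L\xi=L^*\xi=0$, and then $\xi^\perp$ is an abelian ideal. In 3) take $\xi=\theta$. The operator $\ad_\theta=T^*J_\theta$ has eigenvalues $-t^2$ and $-\frac12t^2$ on $\theta^\perp$. In 4) and 5) take $\xi=m$. The eigenvalues of $\ad_m$ on $m^\perp$ are $\mu,-\mu$ in 4), and $\mu-h,h$ in 5). In 7) take $\xi=f$. There $[n,f]=Lm=-b_2f$ and $[n,m]=Ln=rf-b_1m$.
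\end{proof}

We record two consequences.

(A) \emph{A solution with $\delta=0$ and $a\ne0$ belongs to family 7).} Indeed, $\delta=0$ requires $\theta=-2a$. In 1), 2) and 5) we have $\theta\in\R f$, while a non-zero $a$ is not in $\R f$. In 3) we have $\theta+2a=-\frac12\theta\ne0$. In 4) and 6) we have $a=0$.

(B) \emph{If $M$ has real eigenvalues, not both zero, then $\R\ltimes_M\R^2$ occurs in family 7), both with $\delta=0$ and with $\delta\ne0$.} After conjugating and rescaling, $M$ has the form in the table with $b_2\ne0$ and $b_1^2+b_2^2=1$. Put $\sigma=s+b_1+b_2$. Then $p=q=\sigma f$ and $\delta_0=0$, and the equation in 7) becomes $1-\sigma b_2=\epsilon$. For $\epsilon=1$ it gives $\sigma=0$, and for $\epsilon=-1$ it gives $\sigma\ne0$.

\begin{proof}[Proof of Theorem \ref{unimod}]
Take family 1) with a positive definite product, $a=0$, $h=1$, $\kappa=0$, and $\epsilon$, $f$ such that $\epsilon|f|^2=-k$. The eigenvalues of $L$ are $-1,k-1,k-1$. The values $k=-1,2,1$ give $\mathfrak{so}(3)$, $\mathfrak{so}(2,1)$ and $\mathfrak{heis}$ respectively. The divergence vanishes for $\theta=0$ and does not vanish for $\theta=f$. The algebra $\mathfrak e(1,1)$ is covered by (B).

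The abelian algebra does not appear in Proposition \ref{table}. The algebra $\mathfrak e(2)$ appears exactly in family 2) with $k=h$, $\alpha=0$ and $hz>0$, and there $q=\theta=\pm f\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunimod}]
The kernel $\mathfrak u=a^\perp$ is degenerate if and only if $a$ is null.

i) The algebras $\tau_2(\R)\oplus\R$, $\tau_3(\R)$ and $\tau_{3,\lambda}(\R)$ are covered by (B), since $a\in\R f$ is null in family 7). In family 2) with $k=h$, the trace $-2\alpha$ and the non-zero determinant $hz$ of $M$ are arbitrary. So every $\tau'_{3,\lambda}(\R)$ occurs, with $a=\alpha\ell$ null. These algebras do not occur in 7), so $\delta\neq0$ by (A).

ii) By Proposition \ref{table}, non-null vectors $a\neq0$ occur exactly in family 1) with $k=h$, in 3) and in 5). These give the three stated algebras, and $\delta\ne0$ by (A).
\end{proof}

\begin{rem}\label{example}
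We check a solution on $\mathfrak e(2)$ directly from Proposition \ref{ricci}. Let $(w_i)$ be a basis with dual basis $(w^i)$, and put
\begin{gather*}
[w_3,w_1]=w_2,\qquad[w_3,w_2]=-w_1,\qquad[w_1,w_2]=0,\\
g=-w^1\otimes w^1+w^2\otimes w^3+w^3\otimes w^2,\\
H=w^1\wedge w^2\wedge w^3,\qquad F=w^2\wedge w^3,\qquad\delta(X+\xi+\lambda)=\lambda-w^1(X).
\end{gather*}
Writing $\nabla^\pm_i$ for $\nabla^\pm_{w_i}$, the non-zero covariant derivatives are
\begin{gather*}
\nabla^+_1w_2=\nabla^+_3w_1=w_2,\qquad\nabla^+_1w_3=-w_3,\qquad\nabla^+_3w_3=w_1,\\
\nabla^-_2w_1=w_2,\qquad\nabla^-_3w_1=w_2-w_3,\qquad\nabla^-_2w_3=\nabla^-_3w_3=-\nabla^-_3w_2=w_1 .
\end{gather*}
Also $\Phi=\diag(0,1,-1)$. One finds $Q=-w^3\otimes w^3$ and
\begin{gather*}
\delta((\nabla^+_yx)^-)=Q(x,y),\qquad\delta((\nabla^-_xy)^+)=Q(x,y)-F(x,y),\\
\tr(\nabla^+x\circ\Phi)=\delta((\Phi x)^\pm)=0 .
\end{gather*}
Since $\delta_0=1$, both Ricci tensors vanish.

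Such solutions are in fact contained in the detailed lists of \cite{cd}. Class 2) for the normal form $L_{3,\eta}(\alpha,\beta)$ in \cite[Section 4.4]{cd} allows $\alpha=0$ when $\epsilon_1=-1$. The whole class is assigned there to $\mathfrak{so}(2,1)$. However, for $\alpha=0$ and $\beta\eta>0$ the Lie algebra is $\mathfrak e(2)$, as stated in \cite[Section 4.1]{cd}.
\end{rem}

\end{document}
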